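\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate]{label=\rm{(\arabic*)}, ref=(\arabic*)}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand*{\M}{\mathcal{M}}
\newcommand*{\SM}{\mathcal{S}}
\newcommand*{\A}{\mathcal{A}}
\newcommand*{\C}{\mathcal{C}}
\newcommand*{\R}{\mathcal{R}}
\newcommand*{\m}{\mathfrak{m}}
\newcommand*{\gate}[2]{[\,#1\mathrel{{+}{=}}#2\,]}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}

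\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\title{Bireversible automata generating universal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each prime $p$, we construct a single bireversible automaton whose group virtually contains every finitely generated linear group over a global field of characteristic $p$, and contains every finite $p$-group and every right-angled Artin group. We also determine exactly which locally finite groups and which abelian groups embed in groups generated by bireversible automata.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ and $L$ be finite sets. A \emph{Mealy automaton} $\M=(Q,L,\lambda,\rho)$ with \emph{set of states} $Q$ and \emph{alphabet} $L$ is given by an \emph{output map} $\lambda\colon Q\times L\to L$ and a \emph{transition map} $\rho\colon Q\times L\to Q$. One says that $\M$ is \emph{invertible} when each $\lambda(q,\cdot)$ permutes $L$, and \emph{reversible} when each $\rho(\cdot,l)$ permutes $Q$. It is \emph{bireversible} when both conditions hold and, in addition, $\delta=(\lambda,\rho)\colon Q\times L\to L\times Q$ is bijective.

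We write infinite words over $L$ as formal power series $x=\sum_{n\geq 0}x(n)t^n\in L[[t]]$, and we refer to the exponents $n$ as \emph{positions}. A state $q$ acts on such words by
\[\tau_q(x)=\sum_{n\geq 0}\lambda(q_n,x(n))t^n, \qquad\text{where } q_0=q \text{ and } q_{n+1}=\rho(q_n,x(n)).\]
For an invertible automaton, these maps are permutations of $L[[t]]$.

\begin{defn}
The \emph{group generated} by an invertible Mealy automaton $\M$ is $G_\M=\langle \tau_q\mid q\in Q\rangle\leq\Sym(L[[t]])$. A group is called \emph{bireversible} if it is isomorphic to $G_\M$ for some bireversible automaton $\M$.
\end{defn}

Bireversible groups arise in the study of commensurators of tree lattices \cite{MNS00} and of lattices in products of two trees \cite{GlasnerMozes05}. The central problem about them is to understand how much bireversibility restricts their algebraic structure. Some restrictions are known. A bireversible group that is not torsion has exponential growth \cite{Klimann18, FrancoeurMitrofanov21}, and its cyclic subgroups are undistorted \cite{Francoeur25}.

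The list of examples, on the other hand, has grown slowly. It includes non-abelian free groups \cite{SVV11}, some arithmetic groups with property (T) \cite{GlasnerMozes05}, the lamplighter groups $A\wr\Z$ for all non-trivial finite abelian groups $A$ \cite{BDR16, SkipperSteinberg20, Francoeur23} and, most recently, some affine $S$-arithmetic groups over function fields \cite{CapraceVast26}. Each of these examples is linear, or embeds in a finite product of linear groups. In each of them, the orders of the torsion elements and the ranks of the free abelian subgroups are bounded.

In this paper, we show that these examples give a misleading picture. Let $\F_p\langle X_1,\dots,X_m\rangle$ denote the free associative algebra of rank $m$ over $\F_p$.

\begin{thmx}\label{thm:Linear}
For every prime $p$, there is a bireversible automaton with $p+2$ states and $p^5$ letters whose group contains a finite index subgroup of $\GL_n(\F_p\langle X_1,\dots,X_m\rangle)$ for all $n,m\geq 1$.
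\end{thmx}

The point is that the automaton does not depend on $n$ or $m$. To embed one given subgroup of $\GL_n(\F_p[X])$ in some bireversible group, it would be enough to use rational power series as in \cite{SkipperSteinberg20, Francoeur23}, but the alphabet would then grow with $n$.

\begin{corx}\label{cor:List}
The group of Theorem \ref{thm:Linear} contains
\begin{enumerate}
\item a finite index subgroup of every finitely generated linear group over a global field of characteristic $p$;\label{item:Global}
\item every finite $p$-group;\label{item:pGroups}
\item every right-angled Artin group;\label{item:RAAG}
\item the lamplighter group $A\wr\Z$, for every finite abelian $p$-group $A$.\label{item:Lamp}
\end{enumerate}
In particular, it has torsion elements of unbounded order, it is not linear over any field, and its asymptotic dimension is infinite.
\end{corx}

By \ref{item:RAAG} and the results of \cite{HaglundWise10, Agol13}, a single bireversible automaton with $4$ states and $32$ letters thus generates a group that virtually contains all finitely generated Coxeter groups and all fundamental groups of closed hyperbolic $3$-manifolds. The prime divisors of the order of a torsion element of $G_\M$ are at most $|L|$. Therefore, one can neither remove the words ``finite index'' from Theorem \ref{thm:Linear} nor treat infinitely many characteristics with one automaton.

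The same automata, over larger alphabets, are flexible enough to settle the embedding problem completely for two classes of groups. Let $\C_N$ be the class of finite groups whose composition factors all have order at most $N$.

\begin{thmx}\label{thm:LocallyFinite}
For a countable locally finite group $K$, the following are equivalent:
\begin{enumerate}
\item $K$ embeds in a bireversible group;\label{item:Bir}
\item $K$ embeds in a group generated by an invertible Mealy automaton;\label{item:Inv}
\item $K$ is residually $\C_N$ for some $N$.\label{item:Res}
\end{enumerate}
Moreover, for each $N$, there is one bireversible automaton with $4$ states and $2^{N+6}$ letters whose group contains all countable locally finite residually $\C_N$ groups.
\end{thmx}

\begin{thmx}\label{thm:Abelian}
An abelian group embeds in a bireversible group if and only if it is a countable direct sum of cyclic groups and only finitely many primes divide the orders of its torsion elements.
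\end{thmx}

Thus, bireversibility puts no restriction at all on locally finite subgroups. We do not settle the question, recalled in \cite{Francoeur23}, of whether a bireversible group can itself be an infinite torsion group. Corollary \ref{cor:List} does show that this question cannot be answered by bounding the torsion of all bireversible groups and applying the solution of the restricted Burnside problem.

Our construction has two steps. We first show that the group generated by one running sum and by the permutations of the alphabet can compute rather complicated functions of the word on which it acts. For this we use the commutator trick with three registers of Ben-Or and Cleve \cite{BenOrCleve92}; Salo \cite{Salo22} used related ideas to build universal groups of reversible cellular automata. We then use these functions to assign infinitely many colours to the positions of a word, and the colours take over the role that would otherwise be played by additional letters.

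The automata, which we call \emph{summing machines}, are introduced in Section \ref{sec:Machines}, and the two steps above are carried out in Section \ref{sec:Series}. Section \ref{sec:Linear} contains the proofs of Theorem \ref{thm:Linear} and Corollary \ref{cor:List}. Theorems \ref{thm:LocallyFinite} and \ref{thm:Abelian} are proved in Sections \ref{sec:LocallyFinite} and \ref{sec:Abelian}, respectively.

\section{Summing machines}\label{sec:Machines}

Our automata consist of one component that keeps a running sum, together with two states that have no memory.

\begin{defn}\label{defn:SummingMachine}
Let $p$ be a prime, let $d\geq 5$ and let $L=\F_p^d$. Choose two permutations $\pi_1,\pi_2$ generating $\Sym(L)$. The \emph{summing machine} $\SM_{p,d}$ has alphabet $L$ and set of states $\F_p\sqcup\{\pi_1,\pi_2\}$. For $c\in\F_p$ and $l=(l_1,\dots,l_d)\in L$, its output and transition maps are given by
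\begin{align*}
\lambda(c,l)&=(l_1+c,l_2,\dots,l_d), & \rho(c,l)&=c+l_2,\\
\lambda(\pi_i,l)&=\pi_i(l), & \rho(\pi_i,l)&=\pi_i.
\end{align*}
We denote the group that it generates by $G_{p,d}$.
\end{defn}

\begin{prop}\label{prop:IsBireversible}
The automaton $\SM_{p,d}$ is bireversible.
\end{prop}
\begin{proof}
Each $\lambda(q,\cdot)$ is a permutation of $L$. Each $\rho(\cdot,l)$ translates $\F_p$ and fixes $\pi_1$ and $\pi_2$, so it is a permutation of the states. Finally, $\delta$ maps $\{\pi_i\}\times L$ bijectively onto $L\times\{\pi_i\}$, and it maps $\F_p\times L$ bijectively onto $L\times\F_p$, with inverse
\[(l,c)\longmapsto \big(c-l_2,\ (l_1-c+l_2,l_2,\dots,l_d)\big).\qedhere\]
\end{proof}

The group $G_{p,d}$ does not depend on the choice of $\pi_1$ and $\pi_2$. It contains every \emph{letterwise permutation}, by which we mean a map that applies one fixed element of $\Sym(L)$ at all positions.

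\section{Formal power series, gates and colours}\label{sec:Series}

\subsection{Definitions and notations}

From now on, we fix $p$ and $d\geq 5$, and we write $G=G_{p,d}$ and $S=\F_p[[t]]$. We identify $L[[t]]$ with $S^d$, and write its elements as $x=(x_1,\dots,x_d)$.

For $f,h\in S$, let $f\odot h=\sum_n f(n)h(n)t^n$ be their coefficientwise product. The unit for this product is $\mathbf{1}=\frac{1}{1-t}$. Let $J\colon S\to S$ be the multiplication by $\frac{t}{1-t}$, so that
\[(Jf)(n)=f(0)+f(1)+\dots+f(n-1).\]

A \emph{signal} is any map $f\colon S^d\to S$. For instance, the coordinates $x_i$ are signals, and we view $\mathbf 1$ as a constant signal. The operations $+$, $\odot$ and $J$ apply to signals in the obvious way.

\begin{notation}
For a signal $f$, we denote by $\gate{x_k}{f}$ the map $S^d\to S^d$ that adds $f(x)$ to the $k$-th coordinate of $x$ and leaves the other coordinates unchanged. We call such a map a \emph{gate}.
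\end{notation}

If $f$ does not depend on $x_k$, then $\gate{x_k}{f}$ is a bijection with inverse $\gate{x_k}{-f}$. When $\SM_{p,d}$ reads $x$ starting from the state $0$, its state at position $n$ is $(Jx_2)(n)$, so that $\tau_0=\gate{x_1}{Jx_2}$. Conjugating by permutations of the coordinates, we obtain
\begin{equation}\label{eq:Sum}
\gate{x_k}{Jx_l}\in G\qquad\text{for all }k\neq l.
\end{equation}

\subsection{Gates in the group of a summing machine}

We will produce new gates by means of the following computation. Maps are composed from right to left.

\begin{lemma}\label{lemma:Commutator}
Let $k\neq l$, let $f$ be a signal not depending on $x_l$ and let $h$ be a signal not depending on $x_k$. Set $\alpha=\gate{x_l}{f}$ and $\beta=\gate{x_k}{h}$. If $f\circ\beta=f$, then
\[\beta^{-1}\alpha^{-1}\beta\alpha=\gate{x_k}{h\circ\alpha-h}.\]
\end{lemma}
\begin{proof}
Applied to $x$, the map $\beta\alpha$ adds $f(x)$ to the $l$-th coordinate and $h(\alpha(x))$ to the $k$-th. Since $f(\beta\alpha(x))=f(\alpha(x))=f(x)$, the map $\alpha^{-1}$ then restores the $l$-th coordinate. The resulting point differs from $x$ only in its $k$-th coordinate, so $\beta^{-1}$ subtracts $h(x)$ from this coordinate.
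\end{proof}

For a set $I$ of coordinates, let $\A_I$ be the smallest set of signals that contains $\mathbf 1$ and the coordinates in $I$, and that is closed under $+$, $\odot$ and $J$. The signals in $\A_I$ only depend on the coordinates in $I$. Every map $\F_p^j\to\F_p$ is polynomial, so applying such a map coefficientwise to $j$ elements of $\A_I$ gives again an element of $\A_I$.

\begin{prop}\label{prop:Gates}
Let $I$ be a set of at most $d-3$ coordinates and let $f\in\A_I$. Then, for all distinct coordinates $x_k,x_m\notin I$, the gates $\gate{x_k}{f}$ and $\gate{x_k}{f\odot x_m}$ belong to $G$.
\end{prop}
\begin{proof}
Call $f\in\A_I$ \emph{good} if $\gate{x_k}{f}\in G$ for every $x_k\notin I$. Let $x_k,x_l,x_m$ be any three distinct coordinates outside $I$. The gate $\gate{x_k}{x_l\odot x_m}$ is a letterwise permutation. If $f$ is good, Lemma \ref{lemma:Commutator} applied to $\gate{x_l}{f}$ and this gate shows that
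\[\gate{x_k}{f\odot x_m}\in G.\]
It is thus enough to prove that all elements of $\A_I$ are good.

The signal $\mathbf 1$ and the coordinates in $I$ are good, because the corresponding gates are letterwise permutations. Suppose that $f$ and $f'$ are good. Then $f+f'$ is good, by composition. Lemma \ref{lemma:Commutator} applied to $\gate{x_l}{f}$ and $\gate{x_k}{Jx_l}$ shows, together with \eqref{eq:Sum}, that $Jf$ is good. The same lemma applied to $\gate{x_m}{f'}$ and $\gate{x_k}{f\odot x_m}$ shows that $f\odot f'$ is good.
\end{proof}

\subsection{Colours}

Set $r=d-5$, and rename the coordinates as
\[x=(a,\ b,\ y_1,\dots,y_r,\ s_1,s_2,s_3).\]
The first two will only be used to colour the positions.

\begin{defn}
Let $a,b\in S$ and let $k\geq 1$. A position $n$ has \emph{colour $k$} if
\[a(n)=1,\qquad (J^ib)(n)=0\ \text{ for } 1\leq i<k,\qquad (J^kb)(n)=1.\]
We denote by $e_k$ the signal whose $n$-th coefficient is $1$ if $n$ has colour $k$, and $0$ otherwise.
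\end{defn}

A position has at most one colour, and $e_k\in\A_{\{a,b\}}$ for all $k$. The next lemma says that there is no constraint on the order in which the colours appear.

\begin{lemma}\label{lemma:Colours}
For every finite sequence of colours $k_1,\dots,k_\ell$, there exist $a,b\in S$ for which there are exactly $\ell$ coloured positions $n_1<\dots<n_\ell$, and $n_j$ has colour $k_j$ for all $j$.
\end{lemma}
\begin{proof}
Let $M=\max_j k_j$, let $n_j=jM$ and let $a=t^{n_1}+\dots+t^{n_\ell}$. Then no position other than $n_1,\dots,n_\ell$ is coloured. As $J^i$ is the multiplication by $t^i(1-t)^{-i}$, the coefficient $(J^ib)(n)$ is, for $n\geq i$, the sum of $b(n-i)$ and of a linear combination of earlier coefficients of $b$.

Suppose that the coefficients of $b$ have been chosen at all positions smaller than $n_j-M$. By choosing $b(n_j-M),\dots,b(n_j-1)$ in this order, we can give arbitrary values to $(J^Mb)(n_j),\dots,(Jb)(n_j)$, and in particular we can give the colour $k_j$ to $n_j$. These choices do not affect the colours of $n_1,\dots,n_{j-1}$, so the result follows by induction on $j$.
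\end{proof}

\section{Linear groups}\label{sec:Linear}

\subsection{A ring of operators}

Consider the ring of all maps $S^2\to\End_{\F_p}(S)$, whose elements we think of as operators on $S$ depending on the parameters $(a,b)$. It contains $J$ and the operators $f\mapsto e_k\odot f$, which we also denote by $e_k$. The latter are pairwise orthogonal idempotents. Let $\R$ be the unital subring generated by $J$ and all the $e_k$.

The group $\GL_3(\R)$ acts faithfully on $S^d$: we evaluate a matrix at $(a,b)$, apply it to the column $(s_1,s_2,s_3)$ and leave the other coordinates unchanged. We thus view it as a subgroup of $\Sym(S^d)$. For $i\neq j$ and $\xi\in\R$, the elementary matrix $E_{ij}(\xi)$ is the gate $\gate{s_i}{\xi s_j}$.

\begin{lemma}\label{lemma:Elementary}
We have $E_{ij}(\xi)\in G$ for all $\xi\in\R$ and all $i\neq j$. Moreover, if $\xi,\eta\in\R$ satisfy $\eta\xi=0$, then $\diag(1+\xi\eta,1,1)\in G$.
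\end{lemma}
\begin{proof}
The set of all $\xi$ such that $E_{ij}(\xi)\in G$ for all $i\neq j$ is a subring of $\R$, because $E_{ij}(\xi)E_{ij}(\eta)=E_{ij}(\xi+\eta)$ and $E_{ij}(\xi\eta)$ is the commutator of $E_{il}(\xi)$ and $E_{lj}(\eta)$ when $i,j,l$ are distinct. It contains $1$, it contains $J$ by \eqref{eq:Sum}, and it contains each $e_k$ by Proposition \ref{prop:Gates}. This proves the first claim.

The second one is a special case of Whitehead's lemma. If $\eta\xi=0$, then
\[\begin{pmatrix}1&\xi\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\\eta&1\end{pmatrix}
\begin{pmatrix}1&-\xi\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-\eta&1\end{pmatrix}
=\begin{pmatrix}1+\xi\eta&0\\0&1\end{pmatrix}.\qedhere\]
\end{proof}

To a non-empty word $w=k_0k_1\cdots k_\ell$ in the colours, we associate the operator
\[\langle w\rangle=e_{k_0}Je_{k_1}J\cdots Je_{k_\ell}\in\R.\]
These operators multiply like paths. For colours $k,k'$ and possibly empty words $u,v$, we have
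\begin{equation}\label{eq:Paths}
\langle uk\rangle\langle k'v\rangle=\begin{cases}\langle ukv\rangle&\text{if }k=k',\\0&\text{otherwise.}\end{cases}
\end{equation}
Their matrix coefficients count subwords, and the classical argument for the independence of such counting functions (compare \cite[Chapter VIII]{Eilenberg76}) shows that there are no other relations.

\begin{lemma}\label{lemma:Independent}
The operators $\langle w\rangle$ are linearly independent over $\F_p$.
\end{lemma}
\begin{proof}
For a word $w'=k'_0\cdots k'_j$ and positions $n,n'$, the coefficient of $t^n$ in $\langle w'\rangle(t^{n'})$ is the number, modulo $p$, of sequences $n=m_0>m_1>\dots>m_j=n'$ in which each $m_i$ has colour $k'_i$.

Consider a non-trivial linear combination $\sum c_{w'}\langle w'\rangle$, and let $w=k_0\cdots k_\ell$ be a shortest word with $c_w\neq0$. By Lemma \ref{lemma:Colours}, we can choose $(a,b)$ so that the coloured positions are exactly $n_0>\dots>n_\ell$, with colours $k_0,\dots,k_\ell$. If $w'$ is at least as long as $w$, then the coefficient of $t^{n_0}$ in $\langle w'\rangle(t^{n_\ell})$ is $1$ for $w'=w$, and is $0$ otherwise. The corresponding coefficient of our linear combination is therefore $c_w\neq0$.
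\end{proof}

\subsection{Congruence subgroups}

Let $R=\F_p\langle X_1,\dots,X_m\rangle$, let $\m$ be the ideal generated by $X_1,\dots,X_m$, and let
\[\Gamma_{n,m}=\ker\big(\GL_n(R)\to\GL_n(\F_p)\big)\]
be the kernel of the reduction modulo $\m$. This is a subgroup of finite index in $\GL_n(R)$. We will use Cohn's theorem \cite{Cohn66} that $\GL_n(R)$ is generated by the elementary matrices and the invertible diagonal matrices. For $m=1$, this is simply the Euclidean algorithm.

\begin{lemma}\label{lemma:Generators}
The group $\Gamma_{n,m}$ is generated by the matrices $1+uf\phi$, where $f\in\m$, and where $u$ is a column and $\phi$ is a row over $\F_p$ with $\phi u=0$.
\end{lemma}
\begin{proof}
These matrices generate a subgroup $\Gamma'\leq\Gamma_{n,m}$ that is normalised by $\GL_n(\F_p)$. The group $\Gamma'\GL_n(\F_p)$ contains all elementary matrices. It also contains the invertible diagonal matrices, since the units of $R$ are scalars. By Cohn's theorem, it is therefore equal to $\GL_n(R)$. As $\Gamma_{n,m}\cap\GL_n(\F_p)=1$, we conclude that $\Gamma'=\Gamma_{n,m}$.
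\end{proof}

\begin{thm}\label{thm:Congruence}
For every countable family of pairs $(n_i,m_i)$, the group $G$ contains a copy of the direct sum $\bigoplus_i\Gamma_{n_i,m_i}$ consisting of matrices of the form $\diag(\xi,1,1)$ with $\xi\in\R^\times$.
\end{thm}
\begin{proof}
We first treat a single pair $(n,m)$. Choose $n+m+1$ distinct colours and call them $o,c_1,\dots,c_n,v_1,\dots,v_m$. For $1\leq j\leq n$ and $1\leq i\leq m$, set
\[A_j=\langle c_jc_{j+1}\cdots c_no\rangle,\quad B_j=\langle oc_1\cdots c_j\rangle,\quad C=\langle oc_1\cdots c_no\rangle,\quad D_i=\langle ov_io\rangle.\]
By \eqref{eq:Paths}, we have
\begin{equation}\label{eq:Units}
B_jA_j=C\qquad\text{and}\qquad B_jA_{j'}=0\ \text{ for }j\neq j'.
\end{equation}
Define a linear map $f\mapsto\tilde f$ from $\m$ to $\R$ by sending the monomial $X_{i_1}X_{i_2}\cdots X_{i_\ell}$ to $D_{i_1}CD_{i_2}C\cdots CD_{i_\ell}$. Then $\widetilde{fh}=\tilde fC\tilde h$ for all $f,h\in\m$. It follows from this and from \eqref{eq:Units} that the linear map
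\begin{align*}
\theta\colon M_n(\m)&\longrightarrow\R\\
(f_{ij})&\longmapsto\sum_{i,j}A_i\tilde f_{ij}B_j
\end{align*}
is multiplicative. If $f$ is a monomial, then $A_i\tilde fB_j=\langle w\rangle$ for a word $w$ that determines $i$, $j$ and $f$. Indeed, $w$ begins with $c_i$, it ends with $c_j$, and its letters among $v_1,\dots,v_m$ spell $f$. Thus, $\theta$ is injective by Lemma \ref{lemma:Independent}, and
\[\Theta(g)=\diag\big(1+\theta(g-1),1,1\big)\]
defines an injective homomorphism $\Theta\colon\Gamma_{n,m}\to\GL_3(\R)$.

Let $g=1+uf\phi$ be one of the generators of Lemma \ref{lemma:Generators}. Then $\theta(g-1)=\xi\eta$, where
\[\xi=\Big(\sum_iu_iA_i\Big)\tilde f\qquad\text{and}\qquad\eta=\sum_j\phi_jB_j.\]
By \eqref{eq:Units}, we have $\eta\xi=(\phi u)C\tilde f=0$, so $\Theta(g)\in G$ by Lemma \ref{lemma:Elementary}. Hence, $\Theta(\Gamma_{n,m})\leq G$.

For a countable family of pairs, we carry out this construction with pairwise disjoint sets of colours. The images of the resulting maps $\theta_i$ annihilate each other by \eqref{eq:Paths}, and their sum is direct by Lemma \ref{lemma:Independent}. Therefore, the images of the maps $\Theta_i$ generate their direct sum.
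\end{proof}

Theorem \ref{thm:Linear} follows from Proposition \ref{prop:IsBireversible} and Theorem \ref{thm:Congruence} by taking $d=5$.

\begin{proof}[Proof of Corollary \ref{cor:List}]
\ref{item:Global} Let $\Lambda$ be a finitely generated linear group over a global field of characteristic $p$. We may assume that $\Lambda$ is infinite. Then $\Lambda\leq\GL_n(O)$, where $O$ is a finitely generated $\F_p$-algebra that is a domain of Krull dimension $1$. By Noether normalisation, $O$ is a finitely generated module over a polynomial subring $\F_p[X]$. This module is torsion-free, and hence free of some rank $q$. Thus, $\Lambda$ embeds in $\GL_{nq}(\F_p[X])$, and its intersection with $\Gamma_{nq,1}$ has finite index in it.

\ref{item:pGroups} A finite $p$-group embeds in a group of upper unitriangular $n\times n$ matrices over $\F_p$. Multiplying the entry $(i,j)$ by $X^{j-i}$ embeds the latter group in $\Gamma_{n,1}$.

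\ref{item:RAAG} Let $\Delta$ be a finite simple graph on the vertices $1,\dots,m$, and let $P(\Delta)$ be the graph product over $\Delta$ of groups $\langle g_i\rangle$ of order $p$. Since $\Z$ embeds in $(\Z/p\Z)*(\Z/p\Z)$, the normal form theorem for graph products shows that every right-angled Artin group embeds in some $P(\Delta)$. We will embed $P(\Delta)$ in $\Gamma_{m+1,m}$.

Say that $i$ and $j$ are \emph{linked} if they are distinct and not adjacent. Let $u_0,\dots,u_m$ be the standard basis of $\F_p^{m+1}$. For $1\leq i\leq m$, let $\phi_i$ be the linear form that is equal to $1$ on $u_0$ and on those $u_j$ for which $j$ is linked to $i$, and to $0$ on the other basis vectors. Then $g_i\mapsto1+u_iX_i\phi_i$ defines a homomorphism $P(\Delta)\to\Gamma_{m+1,m}$.

Write a non-trivial element as $g=g_{i_1}^{c_1}\cdots g_{i_\ell}^{c_\ell}$ with $\ell$ minimal. Then no $c_j$ is divisible by $p$, and between any two occurrences of the same index, there is an index linked to it. Call $j_1<\dots<j_q$, with $q\geq 1$, a \emph{chain} if consecutive terms of $i_{j_1},\dots,i_{j_q}$ are linked. The image of $g$ is
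\[1+\sum_{\text{chains}}c_{j_1}\cdots c_{j_q}\,X_{i_{j_1}}\cdots X_{i_{j_q}}\,u_{i_{j_1}}\phi_{i_{j_q}}.\]
Suppose that two distinct chains $(j_h)$ and $(j'_h)$ of maximal length $q$ give the same monomial, and say that $j_h<j'_h$ for some $h$. There is some $j$ with $j_h<j<j'_h$ such that $i_j$ is linked to $i_{j_h}=i_{j'_h}$. Then $j_1,\dots,j_h,j,j'_h,\dots,j'_q$ is a longer chain, a contradiction. Thus, the term given by a chain of maximal length does not cancel, and the image of $g$ is not trivial.

\ref{item:Lamp} Let $k\geq1$ and $q=p^{k-1}+1$. Let $Z$ be the upper triangular nilpotent Jordan block of size $q$ and let $D=\diag(X^{q-1},\dots,X,1)$. The matrices $z_j=D^j(1+Z)D^{-j}=1+X^jZ$, for $j\in\Z$, commute and satisfy $z_j^{p^k}=1$. Consider a finite product $\prod z_j^{c_j}$ whose exponents are not all divisible by $p^k$, and let $p^e$ be the largest power of $p$ dividing all of them. Then $p^e<q$, and the coefficient of $Z^{p^e}$ in this product is $\sum_j(c_j/p^e)X^{jp^e}\neq0$. Hence, $\langle z_0,D\rangle\cong(\Z/p^k\Z)\wr\Z$.

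Using block diagonal matrices, we see that $A\wr\Z$ is linear over $\F_p(X)$, so by \ref{item:Global}, one of its normal subgroups of finite index embeds in $G$. This subgroup contains a non-zero power $s^n$ of the generator $s$ of $\Z$, and thus also the commutators of $s^n$ with the elements of $A$. These elements generate a copy of $A\wr\Z$.

Finally, the orders of the torsion elements of a finitely generated linear group are bounded, so $G$ is not linear by \ref{item:pGroups}. Its asymptotic dimension is infinite because it contains $\Z^n$ for all $n$ by \ref{item:RAAG}.
\end{proof}

\section{Locally finite groups}\label{sec:LocallyFinite}

We now make use of the coordinates $y_1,\dots,y_r$. Assume that $r\geq2$, let $V=\F_p^r$, and regard $y=(y_1,\dots,y_r)$ as a power series with coefficients $y(n)\in V$.

Let $W$ be the group of those automorphisms $g$ of the rooted tree $V^*$ that are of the form
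\[g(wv)=g(w)g_w(v)\qquad(w\in V^*,\ v\in V),\]
where all the \emph{labels} $g_w$ lie in $\SL(V)$ and only finitely many of them are non-trivial. Note that $(gh)_w=g_{h(w)}h_w$. The group $W$ is the union of the iterated permutational wreath products of $\SL(V)$ acting on $V$. It is generated by the elements that have a single non-trivial label, equal to an elementary matrix $1+E_{ij}$.

\subsection{Addresses}

To every position $n$ of a word $x\in S^d$, we attach a sequence $\sigma_1(n),\sigma_2(n),\dots$ of vectors of $V$, which we call its \emph{address}. Writing $\sigma_{<k}(n)$ for the word $\sigma_1(n)\cdots\sigma_{k-1}(n)\in V^{k-1}$, we define recursively
\begin{equation}\label{eq:Address}
\sigma_k(n)=\sum_m y(m),
\end{equation}
where the sum is taken over all positions $m<n$ of colour $k$ such that $\sigma_{<k}(m)=\sigma_{<k}(n)$. For $w\in V^{k-1}$, let $\chi_w$ be the signal whose $n$-th coefficient is $1$ if $\sigma_{<k}(n)=w$, and $0$ otherwise.

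\begin{lemma}\label{lemma:Addresses}
Let $k\geq1$ and $w\in V^{k-1}$.
\begin{enumerate}
\item The signal $\chi_w$ belongs to $\A_I$ for $I=\{a,b,y_1,\dots,y_r\}$. It only depends on $a$, on $b$ and on the vectors $y(m)$ for which $m$ has one of the colours $1,\dots,k-1$.\label{item:Computable}
\item There are a word $x\in S^d$ and a position $n$ such that $\sigma_{<k}(n)=w$.\label{item:AllOccur}
\end{enumerate}
\end{lemma}
\begin{proof}
We prove \ref{item:Computable} by induction on $k$. For the empty word $w$, we have $\chi_w=\mathbf 1$. By \eqref{eq:Address}, the $i$-th coordinate of $\sum_n\sigma_k(n)t^n$ is
\[\sum_{w\in V^{k-1}}\chi_w\odot J(e_k\odot\chi_w\odot y_i).\]
If the claim holds for $k$, then this signal belongs to $\A_I$ and only involves $y$ at positions of colours $1,\dots,k$. For $v\in V$, the signal $\chi_{wv}$ is a coefficientwise function of $\chi_w$ and of these $r$ signals, so the claim holds for $k+1$.

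For \ref{item:AllOccur}, write $w=w_1\cdots w_{k-1}$. By Lemma \ref{lemma:Colours}, we can arrange that the coloured positions are $n_1<\dots<n_{k-1}$, with colours $1,\dots,k-1$. Set $y(n_j)=w_j$. By induction on $j$, we have $\sigma_j(n)=w_j$ for all $n>n_j$, so any sufficiently large $n$ will do.
\end{proof}

\begin{thm}\label{thm:Wreath}
The group $G$ contains a copy of $W$ whose elements only modify $y$, in a way that only depends on $a$, $b$ and $y$.
\end{thm}
\begin{proof}
For $g\in W$, define $\hat g\colon S^d\to S^d$ as follows. At every position $m$ that has some colour $k$, replace $y(m)$ by $g_{\sigma_{<k}(m)}(y(m))$, all addresses being computed from the input $x$. Leave everything else unchanged. In particular, $\hat g$ does not change the colours.

Let $\sigma'_k$ denote the addresses computed from $\hat g(x)$. We claim that
\begin{equation}\label{eq:Equivariant}
\sigma'_{<k}(n)=g(\sigma_{<k}(n))\qquad\text{for all }k\text{ and }n.
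\end{equation}
This is trivial for $k=1$. Suppose that it holds for $k$. Since $g$ is injective, the sums \eqref{eq:Address} defining $\sigma_k(n)$ and $\sigma'_k(n)$ run over the same positions $m$. At each of them, $y(m)$ has been replaced by $g_w(y(m))$, where $w=\sigma_{<k}(n)$. As $g_w$ is linear, we get $\sigma'_k(n)=g_w(\sigma_k(n))$, which proves the claim for $k+1$.

It follows from \eqref{eq:Equivariant} and from the formula $(gh)_w=g_{h(w)}h_w$ that $\widehat{gh}=\hat g\hat h$. Thus, $g\mapsto\hat g$ is a homomorphism from $W$ to $\Sym(S^d)$. If $\hat g$ is trivial, then $g$ fixes every $w\in V^*$ by \eqref{eq:Equivariant} and Lemma \ref{lemma:Addresses}\,\ref{item:AllOccur}, so this homomorphism is injective.

It remains to check that $\hat g\in G$ when the only non-trivial label of $g$ is $g_w=1+E_{ij}$, where $w\in V^{k-1}$ and $i\neq j$. In this case,
\[\hat g=\gate{y_i}{e_k\odot\chi_w\odot y_j}.\]
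Proposition \ref{prop:Gates} does not apply directly, since $\chi_w$ may depend on $y_i$. However, this proposition, applied with $I=\{a,b,y_1,\dots,y_r\}$ and with $I=\{a,b\}$, shows that $G$ contains
\[\alpha=\gate{s_1}{\chi_w\odot y_j}\qquad\text{and}\qquad\beta=\gate{y_i}{e_k\odot s_1}.\]
The gate $\beta$ only changes $y_i$ at positions of colour $k$. By Lemma \ref{lemma:Addresses}\,\ref{item:Computable}, it does not affect $\chi_w\odot y_j$. Therefore, $\hat g=\beta^{-1}\alpha^{-1}\beta\alpha\in G$ by Lemma \ref{lemma:Commutator}.
\end{proof}

\subsection{Embedding locally finite groups}

The next lemma is a version for locally finite groups of the classical embedding of an extension in a wreath product, due to Krasner and Kaloujnine. It is probably well known, but we include a proof. Note that the class $\C_N$ is closed under subgroups and finite direct products.

\begin{lemma}\label{lemma:Finitary}
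If $r\geq N+1$, then every countable locally finite residually $\C_N$ group $K$ embeds in $W$.
\end{lemma}
\begin{proof}
Write $K$ as the union of finite subgroups $1=K_0\leq K_1\leq\cdots$. There are normal subgroups $K=H_0\geq H_1\geq\cdots$ such that $K/H_n\in\C_N$ and $H_n\cap K_n=1$. Refine this chain to a chain $K=M_0\geq M_1\geq\cdots$ in which $M_{j+1}$ is normal in $M_j$ and $P_j=M_j/M_{j+1}$ has order at most $N$. Each $K_n$ acts freely on $K/M_j$ for all large $j$. In particular, $K$ acts faithfully on the rooted tree of cosets $\bigsqcup_jK/M_j$.

Choose integers $n(j)$ tending to infinity such that $K_{n(j)}$ acts freely on $K/M_j$. We can then choose a representative $\bar v$ of each coset $v\in K/M_j$ in such a way that $\overline{gv}=g\bar v$ for all $g\in K_{n(j)}$. We identify the children of $v$ with $P_j$ by means of the bijection $hM_{j+1}\mapsto\bar vhM_{j+1}$. This identifies the $j$-th level of the tree with $P_0\times\dots\times P_{j-1}$. An element $g\in K$ maps the children of $v$ to those of $gv$ through left multiplication by the image in $P_j$ of $\overline{gv}^{\,-1}g\bar v\in M_j$. For a given $g$, this element is trivial for all $v$ as soon as $j$ is large enough. Thus, $K$ embeds in the group $W'$ of automorphisms of this tree whose labels at level $j$ lie in $P_j$, and are trivial for all large $j$.

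Let $P_j$ act on $V$ by permuting regularly the set $O_j$ of the first $|P_j|$ basis vectors, multiplying the last basis vector by the sign of this permutation and fixing the other basis vectors. This embeds $P_j$ in $\SL(V)$. Consider the elements of $W$ whose label at $w$ lies in $P_j$ if $w\in O_0\times\dots\times O_{j-1}$, and is trivial if $w$ is not of this form. They form a subgroup of $W$ isomorphic to $W'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LocallyFinite}]
It is clear that \ref{item:Bir} implies \ref{item:Inv}. A subgroup of a group generated by an invertible automaton over $L$ acts faithfully on the rooted tree $L^*$. On each level, it induces a subgroup of an iterated wreath product of $\Sym(L)$, which belongs to $\C_{|L|!}$. Thus, \ref{item:Inv} implies \ref{item:Res}. Finally, by Theorem \ref{thm:Wreath} and Lemma \ref{lemma:Finitary}, the group $G_{2,N+6}$ contains every countable locally finite residually $\C_N$ group.
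\end{proof}

\section{Abelian groups}\label{sec:Abelian}

To prove Theorem \ref{thm:Abelian}, we need one obstruction. Let $\M=(Q,L,\lambda,\rho)$ be any bireversible automaton. Denote by $|g|$ the word length of $g\in G_\M$ with respect to the states, and let $\|g\|=\lim_n|g^n|/n$. Francoeur proved that $\|g\|>0$ whenever $g$ has infinite order \cite{Francoeur25}, and he reports there an unpublished proof by Caprace and Le Boudec. We need a bound that is uniform in $g$, and we obtain it from Willis's scale function $s$.

We will use the following facts about an element $g$ of a totally disconnected locally compact group. The number $s(g)$ is a positive integer, and $s(g)=s(g^{-1})=1$ if and only if $g$ normalises a compact open subgroup \cite{Willis94}. For every compact open subgroup $U$, the numbers $s(g)$ and $s(g^{-1})$ are the limits of the two sequences $[U:U\cap g^{\mp n}Ug^{\pm n}]^{1/n}$ \cite{Moller02}.

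\begin{lemma}\label{lemma:Gap}
Let $C=2|Q|+1$. If $g\in G_\M$ has infinite order, then $\|g\|\geq\log2/\log C$.
\end{lemma}
\begin{proof}
We recall the description of $G_\M$ from \cite{GlasnerMozes05} and \cite[Theorems 3.5 and 3.6]{BondarenkoKivva22}; see also \cite[Section 2]{Francoeur25}. The group
\[\langle Q,L\mid ql=\lambda(q,l)\rho(q,l)\ \text{ for } q\in Q,\ l\in L\rangle\]
acts on the Cayley tree $T$ of the free group $F$ on $L$. Let $\Gamma\leq\Aut(T)$ be its image. The subgroup generated by $L$ is $F$, acting by left multiplication. The subgroup generated by $Q$ is the stabiliser of the base vertex $o$, and it is isomorphic to $G_\M$, so that $\Gamma=G_\M F$. Moreover, by bireversibility, any product $lq$ with $l\in L^{\pm1}$ and $q\in Q^{\pm1}$ can be rewritten as $q'l'$ with $q'\in Q^{\pm1}$ and $l'\in L^{\pm1}$. Hence, for $h\in G_\M$, the $F$-orbit of the coset $hF\in\Gamma/F$ has at most $C^{|h|}$ elements.

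It follows that the closure $\widehat\Gamma$ of the image of $\Gamma$ in $\Sym(\Gamma/F)$ is a totally disconnected locally compact group, in which the stabiliser $U$ of the coset $F$ is compact and open. Since $U$ has the same orbits as $F$, we have $[U:U\cap hUh^{-1}]\leq C^{|h|}$ for all $h\in G_\M$. Therefore, $s(g)$ and $s(g^{-1})$ are both at most $C^{\|g\|}$.

Suppose that $C^{\|g\|}<2$. Then $s(g)=s(g^{-1})=1$, so $g$ normalises a compact open subgroup of $\widehat\Gamma$. Its preimage $\Lambda\leq\Gamma$ is commensurable with $F$ and normalised by $g$. For $D$ large enough, the finite set $\{\gamma\in\Lambda\mid d_T(o,\gamma o)\leq D\}$ generates $\Lambda$. As $g$ fixes $o$, it permutes this set by conjugation, so $g^n$ centralises $\Lambda$ for some $n\geq1$. Thus, $g^n$ fixes the orbit $\Lambda o$ pointwise. Since $\Lambda$ acts cocompactly and $T$ has no leaves, every vertex of $T$ lies between two points of this orbit. We conclude that $g^n=1$.
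\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Abelian}]
Let $A=A_0\oplus A_1$ be a countable direct sum of cyclic groups, where $A_0$ is free abelian and $A_1$ is torsion. Suppose that all primes dividing the orders of the elements of $A_1$ are at most $N$, and let $G=G_{2,N+6}$. The group $\Gamma_{2,1}$ contains an element of infinite order, for instance $(1+XE_{12})(1+XE_{21})$, whose trace is not constant. By Theorem \ref{thm:Congruence}, $A_0$ thus embeds in $G$ as a group that only modifies $s_1$, in a way that only depends on $a$, $b$ and $s_1$. The group $A_1$ is locally finite and residually $\C_N$, so it embeds in the copy of $W$ given by Theorem \ref{thm:Wreath}. These two subgroups commute and intersect trivially, so $A$ embeds in $G$.

Conversely, let $A$ be an abelian subgroup of $G_\M$, where $\M$ is bireversible. Then $A$ is countable. Its torsion subgroup $A_1$ is residually finite and only involves primes that are at most $|L|$. Being residually finite, the primary components of $A_1$ have no non-trivial element of infinite height. By Pr\"ufer's theorem \cite{Fuchs70}, they are direct sums of cyclic groups.

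It remains to show that $A/A_1$ is free abelian, since we will then have $A\cong A_1\oplus A/A_1$. By Pontryagin's criterion \cite{Fuchs70}, it is enough to show that every subgroup $B\leq A/A_1$ of finite rank is free. As $A$ is abelian, the function $\|\cdot\|$ is subadditive on $A$, and it satisfies $\|g^n\|=|n|\,\|g\|$. It therefore descends to $A/A_1$ and extends to a seminorm on the finite-dimensional vector space $B\otimes\mathbb{R}$. This seminorm is continuous, and by Lemma \ref{lemma:Gap}, it is bounded away from zero on $B\setminus\{0\}$. Hence, $B$ is a discrete subgroup of $B\otimes\mathbb{R}$, and so it is free.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agol13}
Ian Agol.
\newblock The virtual {H}aken conjecture.
\newblock {\em Doc. Math.}, 18:1045--1087, 2013.

\bibitem{BenOrCleve92}
Michael Ben-Or and Richard Cleve.
\newblock Computing algebraic formulas using a constant number of registers.
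\newblock {\em SIAM J. Comput.}, 21(1):54--58, 1992.

\bibitem{BDR16}
Ievgen Bondarenko, Daniele D'Angeli, and Emanuele Rodaro.
\newblock The lamplighter group $\Z_3\wr\Z$ generated by a bireversible automaton.
\newblock {\em Comm. Algebra}, 44(12):5257--5268, 2016.

\bibitem{BondarenkoKivva22}
Ievgen Bondarenko and Bohdan Kivva.
\newblock Automaton groups and complete square complexes.
\newblock {\em Groups Geom. Dyn.}, 16(1):305--332, 2022.

\bibitem{CapraceVast26}
Pierre-Emmanuel Caprace and Justin Vast.
\newblock Ascending chains of irreducible lattices, bi-reversible automata and affine arithmetic groups.
\newblock Preprint, arXiv:2607.14856, 2026.

\bibitem{Cohn66}
P.~M. Cohn.
\newblock On the structure of the $\GL_2$ of a ring.
\newblock {\em Inst. Hautes \'Etudes Sci. Publ. Math.}, 30:5--53, 1966.

\bibitem{Eilenberg76}
Samuel Eilenberg.
\newblock {\em Automata, languages, and machines. {V}ol. {B}}.
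\newblock Academic Press, 1976.

\bibitem{Francoeur23}
Dominik Francoeur.
\newblock Bireversible automata generating lamplighter groups.
\newblock arXiv:2206.04633, 2022.

\bibitem{Francoeur25}
Dominik Francoeur.
\newblock On bireversible automata and commensurators of groups in automorphisms of their {C}ayley graphs.
\newblock Preprint, arXiv:2507.09784, 2025.

\bibitem{FrancoeurMitrofanov21}
Dominik Francoeur and Ivan Mitrofanov.
\newblock On the existence of free subsemigroups in reversible automata semigroups.
\newblock {\em Groups Geom. Dyn.}, 15(3):1103--1132, 2021.

\bibitem{Fuchs70}
L\'aszl\'o Fuchs.
\newblock {\em Infinite abelian groups. {V}ol. {I}}.
\newblock Academic Press, 1970.

\bibitem{GlasnerMozes05}
Yair Glasner and Shahar Mozes.
\newblock Automata and square complexes.
\newblock {\em Geom. Dedicata}, 111:43--64, 2005.

\bibitem{HaglundWise10}
Fr\'ed\'eric Haglund and Daniel~T. Wise.
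\newblock Coxeter groups are virtually special.
\newblock {\em Adv. Math.}, 224(5):1890--1903, 2010.

\bibitem{Klimann18}
Ines Klimann.
\newblock To infinity and beyond.
\newblock In {\em 45th {I}nternational {C}olloquium on {A}utomata, {L}anguages, and {P}rogramming}, volume 107 of {\em LIPIcs}, Art. No. 131, 2018.

\bibitem{MNS00}
O.~Macedo\'{n}ska, V.~Nekrashevych, and V.~Sushchansky.
\newblock Commensurators of groups and reversible automata.
\newblock {\em Dopov. Nats. Akad. Nauk Ukr. Mat. Prirodozn. Tekh. Nauki}, (12):36--39, 2000.

\bibitem{Moller02}
R\"ognvaldur~G. M\"oller.
\newblock Structure theory of totally disconnected locally compact groups via graphs and permutations.
\newblock {\em Canad. J. Math.}, 54(4):795--827, 2002.

\bibitem{Salo22}
Ville Salo.
\newblock Universal groups of cellular automata.
\newblock {\em Colloq. Math.}, 169(1):39--77, 2022.

\bibitem{SkipperSteinberg20}
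Rachel Skipper and Benjamin Steinberg.
\newblock Lamplighter groups, bireversible automata, and rational series over finite rings.
\newblock {\em Groups Geom. Dyn.}, 14(2):567--589, 2020.

\bibitem{SVV11}
Benjamin Steinberg, Mariya Vorobets, and Yaroslav Vorobets.
\newblock Automata over a binary alphabet generating free groups of even rank.
\newblock {\em Internat. J. Algebra Comput.}, 21(1-2):329--354, 2011.

\bibitem{Willis94}
George Willis.
\newblock The structure of totally disconnected, locally compact groups.
\newblock {\em Math. Ann.}, 300(2):341--363, 1994.

\end{thebibliography}

\end{document}
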